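\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\let\eps\varepsilon
\let\phi\varphi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp Hermite--Hadamard inequalities for all exponents]{Sharp multidimensional Hermite--Hadamard inequalities for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Omega\subset\R^d$, $d\geq 2$, be a bounded convex domain. Larson showed that the mean of a non-negative subharmonic function over $\Omega$ is at most $d$ times its mean over $\partial\Omega$. We determine the best constant in
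\begin{equation*}
 \biggl(\frac{1}{|\Omega|}\int_\Omega f^q\,dx\biggr)^{1/q}\leq C\biggl(\frac{1}{|\partial\Omega|}\int_{\partial\Omega}f^p\,d\sigma\biggr)^{1/p}
\end{equation*}
for all $0<p,q<\infty$. It is finite exactly when $p\geq 1$ and $q\leq p$, and for $q<p$ it stays bounded as $d\to\infty$. For subharmonic $f$ of arbitrary sign we prove the sharp inequality
\begin{equation*}
 \frac{1}{|\Omega|}\int_\Omega f\,dx\leq d\int_0^1 f^*(s)\bigl(1-s^{\frac{1}{d-1}}\bigr)\,ds\,,
\end{equation*}
where $f^*$ is the decreasing rearrangement of the boundary values, together with sharp bounds for all convex means of the normal derivative of the torsion function. For $q<p$ we also obtain remainder terms of optimal order and characterize the maximizing sequences of domains. The proofs rest on a weighted mean value formula valid in every bounded convex domain.
\end{abstract}

\maketitle

\section{Introduction and main results}

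\subsection{Introduction}
Let $\Omega\subset\R^d$, $d\geq 2$, be a bounded convex domain, and let $\mathcal S(\Omega)$ be the class of functions that are continuous on $\overline\Omega$ and subharmonic in $\Omega$. We write
\begin{equation*}
 \av{f}_\Omega=\frac{1}{|\Omega|}\int_\Omega f(x)\,dx\,,\qquad \av{f}_{\partial\Omega}=\frac{1}{|\partial\Omega|}\int_{\partial\Omega}f(x)\,d\sigma(x)\,.
\end{equation*}
The subject of this paper is the smallest constant $c_{p,q}(\Omega)$ for which
\begin{equation}\label{eq:def c}
 \av{f^q}_\Omega^{1/q}\leq c_{p,q}(\Omega)\,\av{f^p}_{\partial\Omega}^{1/p}\qquad\mbox{for all non-negative }f\in\mathcal S(\Omega)\,.
\end{equation}

The case $p=q=1$ is the multidimensional Hermite--Hadamard inequality. A bound depending only on $d$ was found by Steinerberger~\cite{Steinerberger} for convex $f$, and Beck et al.~\cite{Beck} showed that for subharmonic $f$ the best such bound lies between $d-1$ and a quantity of order $d^{3/2}$. Larson~\cite{Larson} closed the gap by proving that
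\begin{equation}\label{eq:Larson}
 c_{1,1}(\Omega)<d\qquad\mbox{and}\qquad \sup_\Omega c_{1,1}(\Omega)=d\,.
\end{equation}
A related line of research concerns the same two integrals normalized by the volume or the perimeter alone~\cite{LuSteinerberger,HoskinsSteinerberger}. There optimal domains exist~\cite{BFM,BBN}, and the planar problem with given area was recently solved by Young~\cite{Young}.

Equality in Larson's inequality is approached only by functions concentrated on a vanishing fraction of the boundary, so the factor $d$ says little about functions that are more spread out. For instance, \eqref{eq:Larson} applied to $f^2$ gives $c_{2,1}(\Omega)\leq\sqrt d$, whereas we shall see that the best bound is $\sqrt{2d/(d+1)}$, which is less than $\sqrt2$ in all dimensions. We find the sharp form of the inequality for every pair of exponents and for every prescribed distribution of boundary values. To our knowledge the best uniform constant in~\eqref{eq:def c} was previously known only for $p=q$, where it follows from~\eqref{eq:Larson}.

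\subsection{Main results}
All the sharp constants are expressed through the function
\begin{equation*}
 W(s)=d\bigl(1-s^{\frac{1}{d-1}}\bigr)\,,\qquad 0\leq s\leq 1\,.
\end{equation*}
For $\tau\geq 0$ and $a>0$ it satisfies
\begin{equation}\label{eq:W}
 \int_0^1(W-\tau)_+\,ds=\Bigl(1-\frac{\tau}{d}\Bigr)_+^d\,,\qquad m_d(a):=\int_0^1W^a\,ds=d^a\,\frac{\Gamma(a+1)\Gamma(d)}{\Gamma(a+d)}\,.
\end{equation}

\begin{theorem}\label{thm:pq}
 Let $d\geq 2$, $1\leq p<\infty$ and $0<q\leq p$. Set
 \begin{equation*}
  C_d(p,q)=m_d\Bigl(\frac{p}{p-q}\Bigr)^{\frac1q-\frac1p}\quad\mbox{if }q<p\,,\qquad C_d(p,p)=d^{1/p}\,.
 \end{equation*}
 Then, for every bounded convex domain $\Omega\subset\R^d$ and every non-negative $f\in\mathcal S(\Omega)$,
 \begin{equation}\label{eq:pq}
  \biggl(\frac{1}{|\Omega|}\int_\Omega f^q\,dx\biggr)^{1/q}\leq C_d(p,q)\biggl(\frac{1}{|\partial\Omega|}\int_{\partial\Omega}f^p\,d\sigma\biggr)^{1/p}\,,
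 \end{equation}
 with strict inequality unless $f\equiv0$. The constant is best possible. For all other $p,q\in(0,\infty)$ one has $\sup_\Omega c_{p,q}(\Omega)=\infty$.
\end{theorem}

The next theorem needs no assumption on the sign of $f$. We denote by $f^*$ the non-increasing function on $(0,1)$ that has the same distribution as $f|_{\partial\Omega}$ has under $\sigma/|\partial\Omega|$.

\begin{theorem}\label{thm:rearrangement}
 Let $\Omega\subset\R^d$, $d\geq 2$, be a bounded convex domain and $f\in\mathcal S(\Omega)$. Then
 \begin{equation}\label{eq:rearrangement}
  \frac{1}{|\Omega|}\int_\Omega f\,dx\leq\int_0^1f^*(s)W(s)\,ds=\frac{d}{|\partial\Omega|}\int_{\partial\Omega}f\,d\sigma-d\int_0^1f^*(s)\,s^{\frac{1}{d-1}}\,ds\,.
 \end{equation}
 If $f$ takes values in a compact interval $I$ and $\Psi\colon I\to\R$ is any continuous function, then
 \begin{equation}\label{eq:Psi}
  \av{\Psi(f)}_\Omega-\av{f}_{\partial\Omega}\leq\int_0^1\max_{y\in I}\bigl(W(s)\Psi(y)-y\bigr)\,ds\,.
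 \end{equation}
 In both inequalities the right-hand side is the supremum of the left-hand side over $\Omega$ and $f$: in~\eqref{eq:rearrangement} for each prescribed non-increasing $f^*\in C([0,1])$, and in~\eqref{eq:Psi} for each $I$ and $\Psi$.
\end{theorem}

As in~\cite{Beck,Larson}, there is a dual statement about the torsion function, the solution $u_\Omega\in H^1_0(\Omega)$ of $-\Delta u_\Omega=1$. Let $\delta(x)=\dist(x,\partial\Omega)$, let $r(\Omega)=\max_\Omega\delta$ be the inradius, and let $\Omega_t=\{x\in\Omega:\delta(x)>t\}$.

\begin{theorem}\label{thm:torsion}
 Let $\Omega\subset\R^d$, $d\geq 2$, be a bounded convex domain. For all $t\geq0$,
 \begin{equation}\label{eq:torsion parallel}
  \int_{\partial\Omega}\Bigl(\Bigl|\frac{\partial u_\Omega}{\partial\nu}\Bigr|-t\Bigr)_+d\sigma\leq|\Omega_t|\,,
 \end{equation}
 and for every continuous convex $\Phi\colon[0,\infty)\to\R$,
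 \begin{equation}\label{eq:torsion}
  \frac{1}{|\partial\Omega|}\int_{\partial\Omega}\Phi\Bigl(\frac{|\partial\Omega|}{|\Omega|}\Bigl|\frac{\partial u_\Omega}{\partial\nu}\Bigr|\Bigr)\,d\sigma\leq\int_0^1\Phi(W(s))\,ds\,.
 \end{equation}
 For each $\Phi$ the right-hand side of~\eqref{eq:torsion} is best possible.
\end{theorem}

\begin{remark} Three comments:
 \begin{enumerate}
  \item Larson's inequality is the case $p=q=1$ of~\eqref{eq:pq}. It also results from discarding the last term in~\eqref{eq:rearrangement}. The corresponding bound $|\partial u_\Omega/\partial\nu|\leq d|\Omega|/|\partial\Omega|$ is the limit $a\to\infty$ of~\eqref{eq:torsion} with $\Phi(\tau)=\tau^a$.
  \item As $d\to\infty$ the function $(1-\tau/d)_+^d$ increases to $e^{-\tau}$. Hence, for $a>1$, $m_d(a)$ increases to $\Gamma(a+1)$. For $q<p$ the best constant in~\eqref{eq:pq} valid in all dimensions is therefore $\Gamma\bigl(1+\frac{p}{p-q}\bigr)^{1/q-1/p}$.
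  \item In probabilistic terms~\eqref{eq:rearrangement} says the following. Brownian motion started at a uniformly chosen point of $\Omega$ exits through a given set of area $s|\partial\Omega|$ with probability at most
  \begin{equation*}
   d\cdot s-(d-1)s^{\frac{d}{d-1}}\leq s\log(e/s)\,.
  \end{equation*}
  The bound supplied by~\eqref{eq:Larson} is $d\cdot s$.
 \end{enumerate}
\end{remark}

The proof of~\eqref{eq:Larson} in~\cite{Larson} combines a gradient estimate of Sperb with a heat kernel comparison of Ba\~nuelos and Kr\"oger, and it controls only the maximum of $|\nabla u_\Omega|$. We use instead the following mean value formula, from which the three theorems above are derived.

\begin{theorem}\label{thm:weight}
 On every bounded convex domain $\Omega\subset\R^d$ there is an integrable function $\phi\geq 1/r(\Omega)$ such that
 \begin{equation}\label{eq:mean value}
  \int_\Omega f\phi\,dx\leq\int_{\partial\Omega}f\,d\sigma\qquad\mbox{for all }f\in\mathcal S(\Omega)\,,
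 \end{equation}
 with equality if $f$ is harmonic, and
 \begin{equation}\label{eq:weight distribution}
  \int_\Omega(1-t\phi)_+\,dx\leq|\Omega_t|\qquad\mbox{for all }t\geq0\,.
 \end{equation}
\end{theorem}

The weight is explicit: $\phi=-\Delta w$, where
\begin{equation}\label{eq:def w}
 w(x)=\sup\Bigl\{\frac{\rho^2-|x-z|^2}{2\rho}:B_\rho(z)\subset\Omega\Bigr\}\,.
\end{equation}
In a ball $\phi$ is constant and~\eqref{eq:mean value} is the classical inequality with constant $1$. The function $1/w$ is known in conformal geometry as the density of the Kulkarni--Pinkall metric~\cite{KP}, see also~\cite{HIM}. Its $C^{1,1}$ regularity and the uniqueness of the optimal ball in~\eqref{eq:def w} go back to~\cite{KP}. For convex domains these facts have short proofs, which we include. What we add are the properties~\eqref{eq:mean value} and~\eqref{eq:weight distribution} of $\Delta w$.

Sharpness is shown on flat cones, which play the role of the flat simplices of~\cite{Larson}. In the limit of flat domains~\eqref{eq:torsion} becomes an inequality of Berwald's type~\cite{Berwald} for concave functions of $d-1$ variables, and this explains the appearance of $W$.

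\subsection{Almost optimal domains}
Let $A(\Omega)$ be the least area of an orthogonal projection of $\Omega$ onto a two-dimensional plane, and put
\begin{equation*}
 \eta(\Omega)=\frac{r(\Omega)^2}{A(\Omega)}\,,\qquad\gamma(\Omega)=1-\frac{r(\Omega)|\partial\Omega|}{d|\Omega|}\,.
\end{equation*}
The first quantity is comparable to the ratio of the two shortest axes of the John ellipsoid. It is thus small precisely when $\Omega$ is much thinner in one direction than in all orthogonal ones, and $\eta(\Omega)\gtrsim_d r(\Omega)/D(\Omega)$, where $D(\Omega)$ is the diameter. The second quantity is non-negative and vanishes when $\Omega$ is tangential to a ball.

\begin{theorem}\label{thm:quantitative}
 Let $d\geq2$, $1\leq p<\infty$ and $0<q<p$. There is a constant $c>0$, depending only on $d,p,q$, such that for every bounded convex domain $\Omega\subset\R^d$
 \begin{equation}\label{eq:quantitative}
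  c_{p,q}(\Omega)\leq C_d(p,q)-c\bigl(\eta(\Omega)^2+\gamma(\Omega)^d\bigr)\,.
 \end{equation}
 Neither of the exponents $2$ and $d$ can be lowered.
\end{theorem}

\begin{corollary}\label{cor:sequences}
 For $d,p,q$ as in Theorem~\ref{thm:quantitative}, a sequence of bounded convex domains satisfies $c_{p,q}(\Omega_k)\to C_d(p,q)$ if and only if $\eta(\Omega_k)\to0$ and $\gamma(\Omega_k)\to0$.
\end{corollary}

We make no claim about remainders at the endpoint $q=p$, for which Larson~\cite{Larson} gave an exponentially small one in the plane. The result closest to Theorem~\ref{thm:quantitative} concerns a different functional. Amato, Gavitone and Sannipoli~\cite{AGS} proved Makai's inequality for the torsional rigidity in all dimensions with a remainder $\gamma(\Omega)^d$, and showed by compactness that maximizing sequences become thin. Our treatment of the term $\gamma(\Omega)^d$ rests, like theirs, on the concavity of $|\partial\Omega_t|^{1/(d-1)}$.

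\section{Proof of Theorem~\ref{thm:weight}}

We begin with standard facts about inner parallel sets, writing $r=r(\Omega)$. The function $\delta$ is concave, $|\nabla\delta|=1$ almost everywhere, and
\begin{equation}\label{eq:coarea}
 |\Omega_t|=\int_t^r|\partial\Omega_s|\,ds\,,\qquad 0\leq t\leq r\,,
\end{equation}
where the integrand is continuous and non-increasing on $[0,r)$. Since $(1-\lambda)\Omega_s+\lambda\Omega_t\subset\Omega_{(1-\lambda)s+\lambda t}$, the Brunn--Minkowski inequalities for volume and surface area~\cite[Theorems~7.1.1 and~7.4.5]{Schneider} show that $|\Omega_t|^{1/d}$ and $|\partial\Omega_t|^{1/(d-1)}$ are concave on $[0,r)$. The first of these functions lies below its tangent at $t=0$, that is,
\begin{equation}\label{eq:BM}
 |\Omega_t|\leq|\Omega|\Bigl(1-\frac{t|\partial\Omega|}{d|\Omega|}\Bigr)_+^d\,,\qquad t\geq0\,.
\end{equation}
In particular, \eqref{eq:coarea} and~\eqref{eq:BM} give $|\Omega|/|\partial\Omega|\leq r\leq d|\Omega|/|\partial\Omega|$.

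Set
\begin{equation*}
 F(x,z,\rho)=\frac{\rho}{2}-\frac{|x-z|^2}{2\rho}\,,\qquad\mathcal B=\{(z,\rho):z\in\Omega,\ 0<\rho\leq\delta(z)\}\,,
\end{equation*}
so that $w(x)=\sup_{(z,\rho)\in\mathcal B}F(x,z,\rho)$ for $x\in\Omega$. The set $\mathcal B$ is convex and $F$ is jointly concave in its three arguments. With $\xi=(z-x)/\rho$ we have
\begin{equation}\label{eq:dF}
 \nabla_xF=\xi\,,\qquad\nabla_zF=-\xi\,,\qquad\partial_\rho F=\frac{1+|\xi|^2}{2}\,.
\end{equation}

\begin{lemma}\label{lem:w}
 The function $w$ is concave, belongs to $C^{1,1}_{\rm loc}(\Omega)$, and satisfies $\delta/2\leq w\leq\delta$. For each $x\in\Omega$ the supremum is attained at a unique point $(z(x),\rho(x))\in\mathcal B$, and
 \begin{equation}\label{eq:w identities}
  z=x+\rho\nabla w\,,\qquad 2w=\rho\,(1-|\nabla w|^2)\,.
 \end{equation}
 In particular $|\nabla w|<1$. Almost everywhere the eigenvalues of $-D^2w$ satisfy
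 \begin{equation}\label{eq:eigenvalues}
  1/\rho=\kappa_1\geq\kappa_2\geq\ldots\geq\kappa_d\geq0\,.
 \end{equation}
\end{lemma}

\begin{proof}
 Concavity follows from the joint concavity of $F$ and the convexity of $\mathcal B$. The choice $(z,\rho)=(x,\delta(x))$ gives $w\geq\delta/2$. If $(z,\rho)\in\mathcal B$ and $F(x,z,\rho)>0$, then $x\in B_\rho(z)$ and $F(x,z,\rho)\leq\rho-|x-z|\leq\delta(x)$. Thus $w\leq\delta$. Since $F\leq\rho/2$, only the compact part of $\mathcal B$ where $\rho\geq\delta(x)$ matters, and the supremum is attained.

 Let $(z,\rho)$ be a maximizer for $x$ and $\xi=(z-x)/\rho$. The smooth function $F(\cdot,z,\rho)$ touches the concave function $w$ from below at $x$. Hence $w$ is differentiable at $x$, $\nabla w(x)=\xi$, and
 \begin{equation}\label{eq:two-sided}
  -\frac{|y-x|^2}{2\rho}\leq w(y)-w(x)-\xi\cdot(y-x)\leq0\,,\qquad y\in\Omega\,.
 \end{equation}
 This proves~\eqref{eq:w identities}, which in turn determines $\rho$ and $z$ uniquely. As $\rho(x)\geq\delta(x)$, \eqref{eq:two-sided} shows that $w$ is locally semiconvex as well as concave, and hence of class $C^{1,1}_{\rm loc}$~\cite[Corollary~3.3.8]{CS}. It also gives $0\leq\kappa_j\leq1/\rho$ almost everywhere. By~\eqref{eq:w identities} the maps $\rho$ and $z$ are locally Lipschitz.

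 It remains to see that $1/\rho$ is an eigenvalue. Since $F$ increases strictly with $\rho$, we have $\rho(x)=\delta(z(x))$, and $z(x)$ maximizes $\zeta\mapsto F(x,\zeta,\delta(\zeta))$ over $\Omega$. If $\delta$ is differentiable at $z(x)$, then~\eqref{eq:dF} forces $\nabla\delta(z(x))=2\xi/(1+|\xi|^2)$, a vector of length less than $1$. Therefore the image $z(\Omega)$ has measure zero, and the area formula gives $\det Dz=0$ almost everywhere. On the other hand, differentiation of~\eqref{eq:w identities} yields
 \begin{equation*}
  \nabla\rho=\frac{2\,(\mathrm{Id}+\rho D^2w)\xi}{1-|\xi|^2}\,,\qquad Dz=\Bigl(\mathrm{Id}+\frac{2\,\xi\xi^T}{1-|\xi|^2}\Bigr)(\mathrm{Id}+\rho D^2w)\,.
 \end{equation*}
 The first factor of $Dz$ is positive definite, so $\det(\mathrm{Id}+\rho D^2w)=0$ almost everywhere.
\end{proof}

The next lemma links $w$ to the inner parallel sets.

\begin{lemma}\label{lem:transport}
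 For $t>0$ the map $T_t(x)=x+t\nabla w(x)$ is an injection from $\{x\in\Omega:\rho(x)>t\}$ into $\Omega_t$. Consequently,
 \begin{equation}\label{eq:Jacobian}
  \int_{\{\rho>t\}}\prod_{j=1}^d(1-t\kappa_j)\,dx\leq|\Omega_t|\,.
 \end{equation}
\end{lemma}

\begin{proof}
 If $\rho(x)>t$, then by~\eqref{eq:w identities} $T_t(x)=z-(\rho-t)\nabla w\in B_{\rho-t}(z)\subset\Omega_t$.

 Suppose that $T_t(x_1)=T_t(x_2)=y$ for two such points. Write $z_i=z(x_i)$, $\xi_i=\nabla w(x_i)$ and $s_i=\rho(x_i)-t>0$, so that $z_i=y+s_i\xi_i$. The point $(z_1,\rho(x_1))$ maximizes $F(x_1,\cdot,\cdot)$ over the convex set $\mathcal B$, so the derivative there in the direction of $(z_2,\rho(x_2))$ is non-positive. By~\eqref{eq:dF},
 \begin{align*}
  0&\geq(1+|\xi_1|^2)(s_2-s_1)-2\xi_1\cdot(s_2\xi_2-s_1\xi_1)\\
  &=s_2|\xi_1-\xi_2|^2+s_2(1-|\xi_2|^2)-s_1(1-|\xi_1|^2)\,.
 \end{align*}
 Adding the same inequality with the indices interchanged gives $(s_1+s_2)|\xi_1-\xi_2|^2\leq0$. Thus $\xi_1=\xi_2$ and $x_1=y-t\xi_1=x_2$.

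 The map $T_t$ is locally Lipschitz, and on $\{\rho>t\}$ its Jacobian $\prod_j(1-t\kappa_j)$ is positive by~\eqref{eq:eigenvalues}. Hence~\eqref{eq:Jacobian} follows from the area formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
 Let $\phi=-\Delta w=\sum_j\kappa_j$. By~\eqref{eq:eigenvalues}, $\phi\geq1/\rho\geq1/r$ almost everywhere. In particular $(1-t\phi)_+=0$ on $\{\rho\leq t\}$. On $\{\rho>t\}$ we have $0\leq t\kappa_j\leq1$, and therefore
 \begin{equation}\label{eq:product}
  (1-t\phi)_+\leq\prod_{j=1}^d(1-t\kappa_j)\,.
 \end{equation}
 So~\eqref{eq:weight distribution} is a consequence of~\eqref{eq:Jacobian}.

 To prove~\eqref{eq:mean value}, assume that $0\in\Omega$. Let first $f$ be smooth, non-negative and subharmonic in a neighbourhood of $\overline\Omega$. For $0<\lambda<1$, Green's formula and $|\nabla w|<1$ give
 \begin{equation*}
  \int_{\lambda\Omega}f\phi\,dx=-\int_{\lambda\Omega}w\Delta f\,dx+\int_{\partial(\lambda\Omega)}\Bigl(w\frac{\partial f}{\partial\nu}-f\frac{\partial w}{\partial\nu}\Bigr)d\sigma\leq\int_{\partial(\lambda\Omega)}\bigl(\delta|\nabla f|+f\bigr)\,d\sigma\,.
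 \end{equation*}
 Letting $\lambda\to1$ we obtain~\eqref{eq:mean value} for such $f$. In particular $\int_\Omega\phi\,dx\leq|\partial\Omega|$. Every non-negative $f\in\mathcal S(\Omega)$ is a uniform limit on $\overline\Omega$ of such functions, namely of mollifications of $x\mapsto f(\lambda x)$. Thus~\eqref{eq:mean value} holds whenever $f\geq0$.

 By~\eqref{eq:weight distribution} we also have $t\int_\Omega\phi\,dx\geq|\Omega|-|\Omega_t|$. Dividing by $t$ and letting $t\to0$, we see from~\eqref{eq:coarea} that $\int_\Omega\phi\,dx\geq|\partial\Omega|$. Hence~\eqref{eq:mean value} is an equality for constants, and by adding a constant it extends to all of $\mathcal S(\Omega)$. For harmonic $f$ we apply it to $f$ and $-f$.
\end{proof}

\section{Proof of Theorems~\ref{thm:pq}, \ref{thm:rearrangement} \&~\ref{thm:torsion}}

We first record how harmonic functions behave on flat domains. Write $x=(x_1,x')\in\R\times\R^{d-1}$, and let $K'\subset\R^{d-1}$ denote the projection of a set $K$ along the first axis. Recall that on a bounded convex domain the Dirichlet problem is solvable for all continuous data.

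\begin{lemma}\label{lem:flat}
 Let $K_k$ and $K$ be bounded convex domains with $\overline{K_k}\to\overline K$ in the Hausdorff metric. Let $\Omega_k=L_kK_k$, where $L_k=\diag(l_{k,1},\ldots,l_{k,d})$ has positive entries and $l_{k,1}/l_{k,j}\to0$ for $j\geq2$. Given $g\in C(\R^{d-1})$, let $h_k$ be the harmonic function in $\Omega_k$ with boundary values $g_k(x)=g((L_k^{-1}x)')$. Then, for every $\Psi\in C(\R)$,
 \begin{equation*}
  \av{\Psi(h_k)}_{\Omega_k}\to\frac{1}{|K|}\int_K\Psi(g(y'))\,dy\,,\qquad\av{\Psi(h_k)}_{\partial\Omega_k}\to\frac{1}{|K'|}\int_{K'}\Psi(g(y'))\,dy'\,.
 \end{equation*}
 Moreover, $|\Omega_k|/(l_{k,1}|\partial\Omega_k|)\to|K|/(2|K'|)$.
\end{lemma}

\begin{proof}
 Choose $R$ with $K_k\subset B_R(0)$ for all $k$. If $g$ is smooth, then $|\Delta g_k|\leq M_k:=C\max_{j\geq2}l_{k,j}^{-2}$ in $\Omega_k$, and the maximum principle gives $|h_k-g_k|\leq\frac12M_k(R^2l_{k,1}^2-x_1^2)$. So $\sup_{\Omega_k}|h_k-g_k|\to0$. By uniform approximation and the maximum principle the same is true for continuous $g$. The first limit follows by the change of variables $x=L_ky$.

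 On the boundary the same change of variables gives
 \begin{equation*}
  \frac{l_{k,1}}{\det L_k}\int_{\partial\Omega_k}\Psi(h_k)\,d\sigma=\int_{\partial K_k}\Psi(g(y'))\,l_{k,1}|L_k^{-1}\nu|\,d\sigma(y)\,.
 \end{equation*}
 Here $l_{k,1}|L_k^{-1}\nu|-|\nu_1|\to0$ uniformly in the unit vector $\nu$, the perimeters $|\partial K_k|$ are bounded, and $\int_{\partial K_k}\Psi(g)|\nu_1|\,d\sigma=2\int_{K_k'}\Psi(g)\,dy'$. The right-hand side therefore tends to $2\int_{K'}\Psi(g)\,dy'$. Together with the case $\Psi\equiv1$ this proves the other two limits.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:pq}, \ref{thm:rearrangement} and~\ref{thm:torsion}]
The first two steps establish the inequalities and the third their sharpness.

\medskip
\noindent{\bf Step 1:} (Proof of~\eqref{eq:pq} and~\eqref{eq:Psi})
With $\phi$ from Theorem~\ref{thm:weight}, define
\begin{equation*}
 d\mu=\frac{\phi\,dx}{|\partial\Omega|}\,,\qquad X=\frac{|\partial\Omega|}{|\Omega|\,\phi}\,.
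\end{equation*}
Then $\mu$ is a probability measure on $\Omega$ and $X\,d\mu=dx/|\Omega|$. By~\eqref{eq:mean value},
\begin{equation}\label{eq:mu}
 \int f\,d\mu\leq\av{f}_{\partial\Omega}\,,\qquad f\in\mathcal S(\Omega)\,.
\end{equation}
For $\tau\geq0$ and $t=\tau|\Omega|/|\partial\Omega|$ we find from~\eqref{eq:weight distribution}, \eqref{eq:BM} and~\eqref{eq:W} that
\begin{equation}\label{eq:stop loss}
 \int(X-\tau)_+\,d\mu=\av{(1-t\phi)_+}_\Omega\leq\frac{|\Omega_t|}{|\Omega|}\leq\int_0^1(W-\tau)_+\,ds\,.
\end{equation}
In particular $X\leq d$ almost everywhere. Both $X$ and $W$ have mean $1$. Moreover, a continuous convex function $\Phi$ on $[0,d]$ is a uniform limit of sums of an affine function and positive multiples of the functions $(\,\cdot-\tau)_+$. Thus~\eqref{eq:stop loss} implies
\begin{equation}\label{eq:convex order}
 \int\Phi(X)\,d\mu\leq\int_0^1\Phi(W)\,ds\,.
\end{equation}

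Let $f\in\mathcal S(\Omega)$ be non-negative and $p\geq1$, so that $f^p\in\mathcal S(\Omega)$. If $q<p$, put $a=p/(p-q)>1$. H\"older's inequality and~\eqref{eq:mu} give
\begin{equation}\label{eq:Holder}
 \av{f^q}_\Omega=\int Xf^q\,d\mu\leq\Bigl(\int X^a\,d\mu\Bigr)^{1/a}\av{f^p}_{\partial\Omega}^{q/p}\,.
\end{equation}
Since $\int X^a\,d\mu\leq m_d(a)$ by~\eqref{eq:convex order} and $\frac{1}{aq}=\frac1q-\frac1p$, this proves~\eqref{eq:pq}. If $q=p$ we use $X\leq d$ instead. Strictness for $f\not\equiv0$ follows from~\eqref{eq:Larson} applied to $f^p$ when $q=p$. When $q<p$ it follows from~\eqref{eq:quantitative}, whose proof in Section~\ref{sec:quantitative} does not use it.

For~\eqref{eq:Psi}, note that $\Phi(\tau)=\max_{y\in I}(\tau\Psi(y)-y)$ is convex and continuous. By~\eqref{eq:mu} and~\eqref{eq:convex order},
\begin{equation*}
 \av{\Psi(f)}_\Omega-\av{f}_{\partial\Omega}\leq\int\bigl(X\Psi(f)-f\bigr)\,d\mu\leq\int\Phi(X)\,d\mu\leq\int_0^1\Phi(W)\,ds\,.
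\end{equation*}

\medskip
\noindent{\bf Step 2:} (Proof of~\eqref{eq:torsion parallel}, \eqref{eq:torsion} and~\eqref{eq:rearrangement})
Since $\Omega$ is convex, $u_\Omega\in H^2(\Omega)$~\cite[Theorem~3.2.1.2]{Grisvard}. Let
\begin{equation*}
 Y=-\frac{|\partial\Omega|}{|\Omega|}\frac{\partial u_\Omega}{\partial\nu}\in L^2(\partial\Omega)\,.
\end{equation*}
For harmonic $h\in C(\overline\Omega)$, Green's formula, applied first to dilates of $h$, gives
\begin{equation}\label{eq:Green}
 \av{h}_\Omega=\av{hY}_{\partial\Omega}\,.
\end{equation}
By the maximum principle it follows that $Y\geq0$, and $\av{Y}_{\partial\Omega}=1$. If $0\leq h\leq1$, then~\eqref{eq:Green} and the equality case of~\eqref{eq:mu} yield
\begin{equation*}
 \av{h\,(Y-\tau)}_{\partial\Omega}=\int h\,(X-\tau)\,d\mu\leq\int(X-\tau)_+\,d\mu\,.
\end{equation*}
The boundary values of $h$ can be any continuous function with values in $[0,1]$. Taking the supremum over these we get
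\begin{equation*}
 \av{(Y-\tau)_+}_{\partial\Omega}\leq\int(X-\tau)_+\,d\mu\,.
\end{equation*}
In view of~\eqref{eq:stop loss} this proves~\eqref{eq:torsion parallel}, and~\eqref{eq:torsion} follows in the same way as~\eqref{eq:convex order}.

Let $\Sigma\subset\partial\Omega$ be a Borel set with $\sigma(\Sigma)=s_0|\partial\Omega|$. With $\tau=W(s_0)$,
\begin{equation}\label{eq:sets}
 \av{1_\Sigma Y}_{\partial\Omega}\leq\tau s_0+\av{(Y-\tau)_+}_{\partial\Omega}\leq\tau s_0+\int_0^1(W-\tau)_+\,ds=\int_0^{s_0}W\,ds\,.
\end{equation}
In proving~\eqref{eq:rearrangement} we may add a constant to $f$ and so assume $f\geq0$. Since $f$ lies below the harmonic extension of its boundary values, \eqref{eq:Green} and~\eqref{eq:sets} give
\begin{equation*}
 \av{f}_\Omega\leq\av{fY}_{\partial\Omega}=\int_0^\infty\av{1_{\{f>y\}}Y}_{\partial\Omega}\,dy\leq\int_0^\infty\int_{\{f^*>y\}}W\,ds\,dy=\int_0^1f^*W\,ds\,.
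\end{equation*}

\medskip
\noindent{\bf Step 3:} (Optimality of the constants and of the range)
Consider the double cones
\begin{equation*}
 Q_\eps=\{x\in\R^d:|x_1|<\eps(1-|x'|)\}=\diag(\eps,1,\ldots,1)\,Q_1\,.
\end{equation*}
Under the normalized surface measure of $\partial Q_\eps$ the variable $s=|x'|^{d-1}$ is uniformly distributed on $[0,1]$. Under the normalized volume of $Q_\eps$ it has density $W$. Given $G\in C([0,1])$, let $h_\eps$ be harmonic in $Q_\eps$ with boundary values $G(|x'|^{d-1})$. Its values lie in the range of $G$, and by Lemma~\ref{lem:flat}, for continuous $\Psi$,
\begin{equation}\label{eq:cone limit}
 \av{\Psi(h_\eps)}_{\partial Q_\eps}=\int_0^1\Psi(G)\,ds\,,\qquad\lim_{\eps\to0}\av{\Psi(h_\eps)}_{Q_\eps}=\int_0^1\Psi(G)W\,ds\,.
\end{equation}

In particular, for $G\geq0$ not identically zero,
\begin{equation*}
 \sup_\Omega c_{p,q}(\Omega)\geq\Bigl(\int_0^1G^qW\,ds\Bigr)^{1/q}\Bigl(\int_0^1G^p\,ds\Bigr)^{-1/p}\,.
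\end{equation*}
If $q<p$, the right-hand side equals $C_d(p,q)$ for $G=W^{1/(p-q)}$. For $G(s)=(1-s/\theta)_+$ and $\theta\to0$ it tends to $d^{1/p}$ if $q=p$, and to infinity if $q>p$. If $p<1$, the constant is infinite already for the unit ball. Indeed, take non-negative continuous boundary data with mean $1$ supported in shrinking caps. Their $p$-th means tend to zero by H\"older's inequality, while by Harnack's inequality their harmonic extensions stay above a positive constant on $B_{1/2}(0)$. This proves Theorem~\ref{thm:pq}.

If $G$ is non-increasing, then $h_\eps^*=G$, and~\eqref{eq:cone limit} shows that~\eqref{eq:rearrangement} is sharp. For continuous $G\colon[0,1]\to I$, the left-hand side of~\eqref{eq:Psi} with $f=h_\eps$ tends to $\int_0^1(W\Psi(G)-G)\,ds$. By uniform continuity of $W$, this integral comes arbitrarily close to the right-hand side of~\eqref{eq:Psi} for suitable step functions $G$, and hence also for continuous ones. This proves Theorem~\ref{thm:rearrangement}.

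For the sharpness of~\eqref{eq:torsion} we may assume, by uniform approximation on $[0,d]$, that $\Phi\in C^1$. Let $G=\Phi'(W)$. On $\partial Q_\eps$ we have $\Phi(Y)\geq\Phi(W(s))+G(s)(Y-W(s))$ with $s=|x'|^{d-1}$. Averaging and using~\eqref{eq:Green},
\begin{equation*}
 \av{\Phi(Y)}_{\partial Q_\eps}\geq\int_0^1\Phi(W)\,ds+\av{h_\eps}_{Q_\eps}-\int_0^1GW\,ds\,.
\end{equation*}
By~\eqref{eq:cone limit} the last two terms cancel as $\eps\to0$. This proves Theorem~\ref{thm:torsion}.
\end{proof}

\section{A quantitative improvement when \texorpdfstring{$q<p$}{q<p}}\label{sec:quantitative}

In this section $p\geq1$, $0<q<p$, $a=p/(p-q)$ and $b=1/(p-q)$. Implicit constants depend only on $d,p,q$. We shall use Mahler's inequality~\cite{Mahler}: if $S$ is a bounded convex planar domain containing the origin and $S^\circ=\{\theta:\theta\cdot\zeta\leq1\mbox{ for all }\zeta\in S\}$, then $|S||S^\circ|\geq27/4$.

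\begin{proof}[Proof of Theorem~\ref{thm:quantitative}]
To prove~\eqref{eq:quantitative} we rescale so that $|\partial\Omega|=d|\Omega|$. Then $1/d\leq r\leq1$ and $\gamma:=\gamma(\Omega)=1-r$. The losses in the two inequalities of~\eqref{eq:stop loss} are the non-negative functions
\begin{equation*}
 E_1(t)=(1-t)^d-\frac{|\Omega_t|}{|\Omega|}\,,\qquad E_2(t)=\frac{|\Omega_t|}{|\Omega|}-\av{(1-t\phi)_+}_\Omega\,,\qquad0\leq t\leq1\,.
\end{equation*}
From~\eqref{eq:Holder} and the identity $y^a=a(a-1)\int_0^\infty\tau^{a-2}(y-\tau)_+\,d\tau$ we obtain
\begin{equation*}
 C_d(p,q)^{aq}-c_{p,q}(\Omega)^{aq}\geq m_d(a)-\int X^a\,d\mu=a(a-1)d^{a-1}\int_0^1t^{a-2}\bigl(E_1(t)+E_2(t)\bigr)\,dt\,.
\end{equation*}
Since $1\leq c_{p,q}(\Omega)\leq C_d(p,q)$, the left-hand side is $\lesssim C_d(p,q)-c_{p,q}(\Omega)$. It therefore suffices to show that
\begin{equation}\label{eq:two losses}
 E_1(t)\geq2^{-d}\gamma^d\quad\mbox{for }\frac r2\leq t\leq r\,,\qquad E_2(t)\gtrsim t^2\eta(\Omega)^2\quad\mbox{for }0<t\leq\frac{r}{2d}\,.
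\end{equation}

\medskip
\noindent{\bf Step 1:} (The bound for $E_1$)
For $0\leq t<r$ let $\psi(t)=(|\partial\Omega_t|/|\partial\Omega|)^{1/(d-1)}\leq1$ and $e(t)=\psi(t)-(1-t)$. By~\eqref{eq:coarea},
\begin{equation*}
 E_1(t)=d\int_0^t\bigl(\psi(s)^{d-1}-(1-s)^{d-1}\bigr)\,ds\,,\qquad0\leq t\leq r\,.
\end{equation*}
The function $e$ is concave with $e(0)=0$, so there is $t_0\in[0,r]$ with $e\geq0$ on $[0,t_0)$ and $e\leq0$ on $(t_0,r)$. Thus $E_1$ is non-decreasing on $[0,t_0]$ and non-increasing on $[t_0,r]$, and $E_1(t_0)\geq E_1(r)=\gamma^d$. For $0\leq s<t_0$ we have $e(s/2)\geq e(s)/2$ and
\begin{equation*}
 (d-1)(1-s)^{d-2}e(s)\leq\psi(s)^{d-1}-(1-s)^{d-1}\leq(d-1)e(s)\,.
\end{equation*}
Hence
\begin{equation*}
 E_1(t_0/2)\geq2^{2-d}d(d-1)\int_0^{t_0/2}e\,ds\geq2^{-d}d(d-1)\int_0^{t_0}e\,ds\geq2^{-d}E_1(t_0)\geq2^{-d}\gamma^d\,.
\end{equation*}
On $[t_0/2,r]$, which contains $[r/2,r]$, the minimum of $E_1$ is attained at an endpoint. This gives the first bound in~\eqref{eq:two losses}.

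\medskip
\noindent{\bf Step 2:} (The bound for $E_2$)
Let $U=\{w>r/4\}$. This is a convex open set whose closure lies in $\Omega$. On $U$ we have $\rho\geq2w>r/2$ and $\phi\leq d/\rho\leq2d/r$. So for $0<t\leq r/(2d)$ it holds on $U$ that $\rho>t$ and $t\phi\leq1$, and there~\eqref{eq:product} improves to
\begin{equation*}
 \prod_{j=1}^d(1-t\kappa_j)\geq(1-t\kappa_1)(1-t\kappa_2)-t\sum_{j\geq3}\kappa_j=(1-t\phi)_++t^2\kappa_1\kappa_2\,.
\end{equation*}
By~\eqref{eq:Jacobian},
\begin{equation}\label{eq:E2}
 E_2(t)\geq\frac{t^2}{|\Omega|}\int_U\kappa_1\kappa_2\,dx\,.
\end{equation}

We bound the integral by applying Alexandrov's gradient image argument on planar sections. Place the origin at the centre of a largest inscribed ball. Then $w(0)\geq r/2$, and by concavity $w\geq3r/8$ on $\frac14\Omega$. Let $\Pi$ be a two-dimensional subspace onto which $\Omega$ projects with area $A=A(\Omega)$. For $y\in\frac14\Omega$ put
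\begin{equation*}
 S=(U-y)\cap\Pi\,,\qquad v(\zeta)=\frac r4-w(y+\zeta)\,,\quad\zeta\in\overline S\,.
\end{equation*}
Then $|S|\leq A$, and $v$ is convex and $C^{1,1}$, with $v=0$ on $\partial S$ and $v(0)\leq-r/8$. If $\theta$ is in the interior of $\frac r8S^\circ$, the function $v(\zeta)-\theta\cdot\zeta$ is larger on $\partial S$ than at $0$. It thus has an interior minimum, and $\theta\in\nabla v(S)$. The area formula and Mahler's inequality give
\begin{equation*}
 \int_S\det D^2v\,d\zeta\geq\frac{r^2}{64}|S^\circ|\geq\frac{27}{256}\frac{r^2}{A}\,.
\end{equation*}
Wherever $\nabla w$ is differentiable, $D^2v$ is the restriction of the quadratic form $-D^2w$ to $\Pi$, so $\det D^2v\leq\kappa_1\kappa_2$ by the min-max principle. The projection of $\frac14\Omega$ onto $\Pi^\perp$ has $(d-2)$-dimensional measure at least $4^{2-d}|\Omega|/A$. Integrating over it (if $d=2$ there is a single section and $A=|\Omega|$) we find
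\begin{equation*}
 \frac{1}{|\Omega|}\int_U\kappa_1\kappa_2\,dx\gtrsim\frac{r^2}{A^2}\geq\eta(\Omega)^2\,.
\end{equation*}
With~\eqref{eq:E2} this completes the proof of~\eqref{eq:two losses}, and hence of~\eqref{eq:quantitative}.

\medskip
\noindent{\bf Step 3:} (Optimality of the exponent $2$)
The double cone $Q_\eps$ has inradius $\eps/\sqrt{1+\eps^2}$ and $A(Q_\eps)\leq2\eps$, so $\eta(Q_\eps)\geq\eps/4$ for $\eps\leq1$. We show that $c_{p,q}(Q_\eps)\geq C_d(p,q)-O(\eps^2)$. Let $\ell(x)=1-|x'|$ and $g=\ell^b$, and let $h\geq0$ be the harmonic function in $Q_\eps$ with boundary values $g$. The means
\begin{equation}\label{eq:g means}
 \av{g^q}_{Q_\eps}=d^{1-a}m_d(a)\,,\qquad\av{g^p}_{\partial Q_\eps}=d^{-a}m_d(a)
\end{equation}
do not depend on $\eps$ and satisfy $\av{g^q}_{Q_\eps}^{1/q}=C_d(p,q)\av{g^p}_{\partial Q_\eps}^{1/p}$. Furthermore,
\begin{equation*}
 g^q-h^q\leq\max\{1,q\}\,\ell^\beta(g-h)_+\,,\qquad\mbox{where }\beta=b(q-1)\geq-1\,.
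\end{equation*}
As $|Q_\eps|\sim\eps$, it is enough to prove that
\begin{equation}\label{eq:error}
 \int_{Q_\eps}\ell^\beta(g-h)_+\,dx\lesssim\eps^3\,.
\end{equation}

The distribution $\Lambda=-\Delta\ell$ is a positive measure with $\Lambda(Q_\eps)\lesssim\eps$. Indeed, it equals $(d-2)|x'|^{-1}dx$ if $d\geq3$, and twice the length measure on $\{x'=0\}$ if $d=2$. For real $s$ we have $-\Delta\ell^s=-s(s-1)\ell^{s-2}+s\ell^{s-1}\Lambda$ in $Q_\eps$. Since $|x_1|<\eps\ell$ in $Q_\eps$, the positive function $V=\ell^\beta(\eps^2\ell^2-x_1^2)$ satisfies
\begin{equation*}
 -\Delta V=\bigl(2+O(\eps^2)\bigr)\ell^\beta+\ell^{\beta-1}\bigl((\beta+2)\eps^2\ell^2-\beta x_1^2\bigr)\Lambda\geq\ell^\beta
\end{equation*}
for small $\eps$. Let $\mathcal G$ be the Dirichlet Green operator of $Q_\eps$. A non-negative superharmonic function dominates the Green potential of its Riesz measure, so $\mathcal G(\ell^\beta)\leq V\leq\eps^2\ell^{\beta+2}$. Next,
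\begin{equation*}
 -\Delta g\leq\omega:=b|b-1|\,\ell^{b-2}dx+b\,\ell^{b-1}\Lambda\,.
\end{equation*}
By the symmetry of the Green function, and since $\beta+b=bq>0$,
\begin{equation*}
 \int_{Q_\eps}\ell^\beta\,\mathcal G\omega\,dx=\int_{Q_\eps}\mathcal G(\ell^\beta)\,d\omega\leq\eps^2\int_{Q_\eps}\ell^{\beta+2}\,d\omega\lesssim\eps^2\bigl(|Q_\eps|+\Lambda(Q_\eps)\bigr)\lesssim\eps^3\,.
\end{equation*}
In particular $\mathcal G\omega\not\equiv\infty$. The function $\mathcal G\omega-(g-h)$ is then superharmonic with non-negative lower limits at the boundary, so $g-h\leq\mathcal G\omega$. This proves~\eqref{eq:error}.

\medskip
\noindent{\bf Step 4:} (Optimality of the exponent $d$)
For $0<\theta\leq1/2$ let $K=Q_1\cap\{|y_1|<1-\theta\}$ and $\Omega^\eps=\diag(\eps,1,\ldots,1)K$. Then $K'$ is the unit ball of $\R^{d-1}$ and $|K|=(1-\theta^d)|Q_1|=\frac2d(1-\theta^d)|K'|$. Since $r(\Omega^\eps)\leq\eps(1-\theta)$, Lemma~\ref{lem:flat} gives
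\begin{equation*}
 \liminf_{\eps\to0}\gamma(\Omega^\eps)\geq1-\frac{1-\theta}{1-\theta^d}\geq\frac\theta2\,.
\end{equation*}
For $g=(1-|y'|)_+^b\leq1$ we have $\av{g^q}_K\geq\av{g^q}_{Q_1}-\theta^d$. By Lemma~\ref{lem:flat} and~\eqref{eq:g means} it follows that
\begin{equation*}
 \liminf_{\eps\to0}c_{p,q}(\Omega^\eps)\geq C_d(p,q)-O(\theta^d)\,.
\end{equation*}
Letting $\theta\to0$ shows that~\eqref{eq:quantitative} fails with any smaller power of $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sequences}]
The conditions are necessary by Theorem~\ref{thm:quantitative}. Suppose conversely that $\eta(\Omega_k)\to0$ and $\gamma(\Omega_k)\to0$. It suffices to show that every subsequence has a further subsequence along which $c_{p,q}(\Omega_k)\to C_d(p,q)$.

By John's theorem~\cite{John}, after a rigid motion $\Omega_k=L_kK_k$, where $B_1(0)\subset K_k\subset B_d(0)$ and $L_k$ is diagonal with entries $0<l_{k,1}\leq\ldots\leq l_{k,d}$. Since $r(\Omega_k)\geq l_{k,1}$ and $A(\Omega_k)\leq\pi d^2l_{k,1}l_{k,2}$, we have $l_{k,1}/l_{k,2}\leq\pi d^2\eta(\Omega_k)\to0$. By Blaschke's selection theorem we may assume that $\overline{K_k}\to\overline K$ for a bounded convex domain $K$, so Lemma~\ref{lem:flat} applies.

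Let $H(y')$ be the length of the chord of $\overline K$ above $y'\in\overline{K'}$, and $M=\max H$. The set $\overline{K_k}$ contains a segment of length $2r(\Omega_k)/l_{k,1}$ parallel to the first axis. By Lemma~\ref{lem:flat} and $\gamma(\Omega_k)\to0$, these lengths tend to $d|K|/|K'|$. Hence $M\geq d|K|/|K'|$. On the other hand $H$ is concave and non-negative, so for $0\leq t\leq1$ the set $\{H\geq tM\}$ contains a translate of $(1-t)K'$. Therefore
\begin{equation*}
 |K|=M\int_0^1|\{H\geq tM\}|\,dt\geq M|K'|\int_0^1(1-t)^{d-1}\,dt=\frac{M|K'|}{d}\geq|K|\,.
\end{equation*}
Equality holds throughout. This means that $Z=H|K'|/|K|$, under the normalized Lebesgue measure of $K'$, has the same distribution as $W$. For every non-negative continuous $g$ that does not vanish identically on $K'$, Lemma~\ref{lem:flat} gives
\begin{equation*}
 \liminf_{k\to\infty}c_{p,q}(\Omega_k)\geq\Bigl(\frac{1}{|K'|}\int_{K'}g^qZ\,dy'\Bigr)^{1/q}\Bigl(\frac{1}{|K'|}\int_{K'}g^p\,dy'\Bigr)^{-1/p}\,.
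\end{equation*}
If $g$ tends to $Z^b$ boundedly and almost everywhere in $K'$, the right-hand side tends to $m_d(a)^{1/q-1/p}=C_d(p,q)$. Together with Theorem~\ref{thm:pq} this proves the corollary.
\end{proof}

\end{document}
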